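\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumptions}{Assumptions}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbf h}
\newcommand{\Hn}{{\cal H}_n}

\begin{document}

\title{Variable bandwidth kernel density estimators with optimal uniform rates on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Variable bandwidth estimators with a non-negative kernel are known to attain the sup-norm minimax rate for densities with four derivatives, or six on the line, over bounded sets on which the density stays away from zero. We give a data-driven choice of the bandwidths that attains the rate $((\log n)/n)^s$, $s=\min\{\beta/(2\beta+d),\,2/(d+2)\}$, uniformly on all of $\R^d$, for every H\"older smoothness $\beta>0$ and without knowledge of $\beta$. In dimensions one and two this is the minimax rate for all $\beta$. For unimodal kernels we prove that no choice of bandwidths does better, in any dimension. On sets where the density is bounded away from zero, we obtain the minimax rate for all $\beta$ and all $d$.
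\end{abstract}

\section{Introduction and statement of the main results}

Consider independent observations $X_1,X_2,\dots$ with an unknown density $f$ on $\R^d$, and a kernel $K$ that is itself a probability density. Write $K_h=h^{-d}K(\cdot/h)$. A variable bandwidth estimator gives each observation its own bandwidth:
\begin{equation}\label{fh}
f_{\h}(t)=\frac1n\sum_{i=1}^nK_{h_i}(t-X_i),\qquad \h=(h_1,\dots,h_n)\in(0,\infty)^n .
\end{equation}
It is a probability density for every $\h$. If $K$ is symmetric and all the $h_i$ equal $h$, the bias is of order $h^2$, however smooth $f$ may be. Abramson (1982) found that the square root law $h_i=hf^{-1/2}(X_i)$ cancels this term. Rules of the form $h_i=h_n(X_i)$, where $h_n(\cdot)$ is a non-random function that may involve $f$, are called \emph{ideal}. A \emph{true} estimator results when $f$ is replaced by a preliminary estimate.

Small values of $f$ are the weak point of the square root law; see Terrell and Scott (1992) and Hall (1992). Hall, Hu and Marron (1995) responded by truncating the summands, and McKay (1993) by clipping $f$ from below. Jones, McKay and Hu (1994) refined the rule so as to obtain a bias of order $h^6$.

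Gin\'e and Sang (2010) proved that, for $d=1$ and densities with four bounded, uniformly continuous derivatives, the true Hall--Hu--Marron estimator converges almost surely at the minimax rate $((\log n)/n)^{4/9}$, uniformly on $\{t:f(t)>r,\ |t|<1/r\}$. They point to the supremum over the whole line as the desirable result, and to the bias as the obstacle. Gin\'e and Sang (2013) obtained, on the same kind of sets, the rate $((\log n)/n)^{4/(8+d)}$ for McKay's estimator in $\R^d$, and the rate $((\log n)/n)^{6/13}$ for the Jones--McKay--Hu estimator on $\R$ under six derivatives. Nakarmi and Sang (2018) added pointwise central limit theorems. To our knowledge, the two papers of Gin\'e and Sang contain the best uniform results available for these estimators. They require a known smoothness, equal to four or six, and they exclude the tails and the zeros of $f$.

In this article we remove these restrictions and determine the best uniform rate that (\ref{fh}) can achieve. For $\beta,L>0$, let $k$ be the largest integer smaller than $\beta$. Let $\Sigma(\beta,L)$ be the set of densities on $\R^d$ whose partial derivatives of orders $0,\dots,k$ are bounded by $L$, those of order $k$ being H\"older with exponent $\beta-k$ and constant $L$. No positivity or tail condition is imposed. Set
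\begin{equation}\label{ell}
\ell=\ell_n=(8d+12)\frac{\log n}{n},\qquad \Hn=\{2^{-j}:j=0,1,\dots,\ 2^{-jd}\ge\ell\},
\end{equation}
where $n\ge3$ is always taken large enough that $\ell\le1$. Let $\tilde f_n$ be the preliminary estimator defined in Section \ref{secprelim}. It is a kernel estimator of infinite order whose bandwidth is chosen by Lepski's method. With $\|g\|_D=\sup_{t\in D}|g(t)|$, define
\begin{equation}\label{est}
\hat\h(D)=\mathop{\rm argmin}_{\h\in\Hn^n}\|f_{\h}-\tilde f_n\|_D,\qquad \hat f_n=f_{\hat\h(\R^d)},
\end{equation}
ties being broken lexicographically. Thus $\hat f_n$ has the form (\ref{fh}), and it depends on neither $\beta$ nor $L$. We take $K$ to be supported by the closed unit ball. This is only a normalization of compact support, since dilating $K$ multiplies all bandwidths by a constant.

\begin{theorem}\label{main}
Let $K$ be a symmetric probability density, supported by the unit ball, with $d+1$ continuous derivatives. Set
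$$s=s(\beta,d)=\min\left\{\frac{\beta}{2\beta+d},\ \frac2{d+2}\right\}.$$
For all $\beta,L>0$ there are $C,n_0<\infty$ such that, for $n\ge n_0$,
$$\sup_{f\in\Sigma(\beta,L)}{\Pr}_f\left\{\sup_{t\in\R^d}|\hat f_n(t)-f(t)|>C\Big(\frac{\log n}n\Big)^{s}\right\}\le n^{-2}.$$
\end{theorem}

The exponent $s$ equals the minimax exponent $\beta/(2\beta+d)$ exactly when $\beta(d-2)\le2d$. This holds for every $\beta$ if $d\le2$, and for $\beta=4$ if $d\le4$. The bound $n^{-2}$ is summable, so the rate holds almost surely, and uniformly in $f$ in the sense of Gin\'e and Sang (2010). Their kernels (after rescaling) are admissible here, and their classes of densities are contained in balls $\Sigma(4,L)$. Theorem \ref{main} therefore gives their rate $((\log n)/n)^{4/9}$ on the whole line.

Away from the small values of $f$, no relation between $\beta$ and $d$ is needed. For $r>0$ put
$$D_r=\{t:f(t)>r\},\qquad \hat D_r=\{t:\tilde f_n(t)>r/2\},\qquad \hat f_{n,r}=f_{\hat\h(\hat D_r)}.$$

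\begin{theorem}\label{mainr}
Let $K$ be a Lipschitz probability density supported by the unit ball. For all $d\ge1$ and $\beta,L,r>0$ there are $C,n_0<\infty$ such that, for $n\ge n_0$ and $f\in\Sigma(\beta,L)$, with probability at least $1-2n^{-2}$,
$$D_r\subset\hat D_r\qquad\mbox{and}\qquad \sup_{t\in\hat D_r}|\hat f_{n,r}(t)-f(t)|\le C\Big(\frac{\log n}n\Big)^{\beta/(2\beta+d)}.$$
\end{theorem}

The two rates of Gin\'e and Sang (2013) are the cases $\beta=4$ and $(\beta,d)=(6,1)$. Next we show that the exponent $2/(d+2)$ in Theorem \ref{main} cannot be improved, even by bandwidths chosen with knowledge of $f$. Call $K$ \emph{unimodal} if all the sets $\{K\ge c\}$ are convex, as is the case for radially non-increasing kernels.

\begin{theorem}\label{lower}
Let $d\ge2$, and let $K$ be a unimodal probability density, supported by the unit ball, with three continuous derivatives. Every class $\Sigma(\beta,L)$ contains a compactly supported $C^\infty$ density $f$ such that, for some $c>0$,
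$$\liminf_{n\to\infty}\Big(\frac n{\log n}\Big)^{2/(d+2)}\inf_{\h\in(0,\infty)^n}\|f_{\h}-f\|_\infty\ge c\quad{\rm a.s.}$$
\end{theorem}

It is classical that the maximal sup-norm risk over $\Sigma(\beta,L)$ of any estimator is at least a constant times $((\log n)/n)^{\beta/(2\beta+d)}$ (Khas'minskii (1978); see Lepski (2013) for $\R^d$). Also, $\|\hat f_n\|_\infty\le\|K\|_\infty/\ell$, so the exceptional event in Theorem \ref{main} contributes only $O(1/n)$ to the risk. Theorems \ref{main} and \ref{lower} then give the following.

\begin{corollary}
If $K$ is as in Theorem \ref{main} and unimodal, then for all $d\ge1$ and $\beta,L>0$,
$$\inf_{\hat\h}\sup_{f\in\Sigma(\beta,L)}E_f\|f_{\hat\h}-f\|_\infty\asymp\Big(\frac{\log n}n\Big)^{s(\beta,d)},$$
where the infimum is over all measurable functions $\hat\h$ of the sample with values in $(0,\infty)^n$. In particular, variable bandwidths can attain the minimax rate on $\R^d$ if and only if $\beta(d-2)\le2d$.
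\end{corollary}

The rule (\ref{est}) is not a version of the square root law, and there is a reason for this. We show in Proposition \ref{ideal} that, when $f$ is bounded and compactly supported, every ideal estimator of the form (\ref{fh}) has root mean squared error at least $cn^{-2/(4+d)}$ at some point. So no analysis of the bias and variance of an ideal estimator can yield Theorem \ref{main} for $\beta>2$. The bandwidths constructed below depend on the whole sample, and they serve to cancel its random fluctuations.

The idea of perturbing a non-negative estimator so that it comes close to one of infinite order is due to Doosti and Hall (2016), who perturb the weights or the locations of the data. Hall and Minnotte (2002) reduce the bias to any order by moving the data. Here the weights and locations stay fixed. If one only wants a non-negative estimate, one can also correct a higher order estimator directly (Glad, Hjort and Ushakov (2003)), but the result is not of the form (\ref{fh}). Our rounding step adapts the argument of Beck and Fiala (1981). Discrepancy methods have been applied to kernel estimators before, in order to thin the sample; see Phillips and Tai (2020).

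The main work is in Section 2, where we bound the error of the \emph{oracle estimator}, that is, the best $f_{\h}$ when both $f$ and the sample are known. Section 3 passes to the true estimators and Section 4 contains the lower bounds. An exponential bound and the rounding lemma are proved in the Appendix.

We write $P$ for the law of $X_1$, $P_n$ for the empirical measure, $\nu=P_n-P$, and $Pg=\int g\,dP$. Constants $C,c>0$ may change from line to line and never depend on $n$ or on the sample; $C_d$ depends only on $d$. The minimum in (\ref{est}) is over a finite set, and the suprema are of continuous functions over open sets, so all our estimators are measurable.

\section{The oracle estimator}

\subsection{Stochastic part}

A \emph{box} is a product of intervals. By Lemma \ref{boxes} in the Appendix, for every density $f$ there is an event $\Omega_n$ with $\Pr_f(\Omega_n^c)\le n^{-2}$ on which
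\begin{equation}\label{box}
|\nu(B)|\le\sqrt{\ell P(B)}+\ell\qquad\mbox{for all boxes }B.
\end{equation}
This is the only probabilistic input to Theorem \ref{main}.

A \emph{cube} of side $\delta$ is a set $Q=\prod_{i=1}^d[a_i,a_i+\delta)$, and ${\cal Q}_\delta$ is the partition of $\R^d$ into such cubes with $a\in\delta\mathbb Z^d$. For $g\in C^d(\R^d)$ define
$$[g]_Q=\max_{|\alpha|\le d}\delta^{|\alpha|}\sup_Q|\partial^\alpha g|.$$
If $\phi$ is a Schwartz function, or is $C^d$ with compact support, then $S(\phi):=\sup_t\sum_{Q\in{\cal Q}_1}[\phi(t-\cdot)]_Q$ is finite. By scaling, $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$ satisfies
\begin{equation}\label{sumQ}
\sum_{Q\in{\cal Q}_\delta}[\phi_\delta(t-\cdot)]_Q\le S(\phi)\delta^{-d},\qquad t\in\R^d.
\end{equation}

The first lemma is a form of the Koksma--Hlawka inequality.

\begin{lemma}\label{KH}
On $\Omega_n$, for every cube $Q$ and every $g\in C^d(\R^d)$,
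\begin{equation}\label{kh}
|\nu(g1_Q)|\le2^d\big(\sqrt{\ell P(Q)}+\ell\big)[g]_Q.
\end{equation}
Consequently, for $\phi$ as above and $\delta>0$,
\begin{equation}\label{noise}
\|\phi_\delta*\nu\|_\infty\le2^dS(\phi)\delta^{-d}\sup_{Q\in{\cal Q}_\delta}\big(\sqrt{\ell P(Q)}+\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,d\}$ let $\partial_I=\prod_{i\in I}\partial_i$. The fundamental theorem of calculus, applied in each coordinate, gives for $x\in Q$
$$g(x)=\sum_I\int_{\prod_{i\in I}[a_i,x_i]}\partial_Ig(y_I,a_{I^c})\,dy_I,$$
where the term for $I=\emptyset$ is $g(a)$. Integrate over $Q$ with respect to $\nu$. By Fubini's theorem, the term indexed by $I$ becomes the integral of
$$\partial_Ig(y_I,a_{I^c})\,\nu\{x\in Q:x_i\ge y_i,\ i\in I\}$$
over $y_I$ in a set of volume $\delta^{|I|}$. The sets in braces are boxes contained in $Q$, so (\ref{box}) gives (\ref{kh}). Summing over ${\cal Q}_\delta$ and using (\ref{sumQ}) gives (\ref{noise}).
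\end{proof}

The next lemma is the key estimate. Where $f$ is large, it bounds the fluctuation of $g$ mainly by the empirical mean of $|g|$.

\begin{lemma}\label{relative}
Suppose that $\nabla f$ is Lipschitz with constant $L$, and let $\eta>0$. There is $C=C(d,L,\eta)$ such that the following holds on $\Omega_n$. If $Q$ is a cube of side $\delta$ with $\gamma:=(\ell/\delta^{d+2})^{1/2}\le1$, then for every $g\in C^d(\R^d)$,
$$|\nu(g1_Q)|\le\eta\gamma P_n(|g|1_Q)+C\gamma\delta^{d+2}[g]_Q.$$
\end{lemma}

\begin{proof}
We begin with two elementary facts. First, $0\le f(x-\nabla f(x)/L)\le f(x)-|\nabla f(x)|^2/(2L)$. This is Glaeser's inequality $|\nabla f|^2\le2Lf$, and it shows that $\sqrt f$ is Lipschitz with constant $\sqrt{L/2}$.

Second, by scaling and the equivalence of norms in finite dimension, $[\pi]_R\le C_d\sup_R|\pi|$ for all cubes $R$ and all polynomials $\pi$ of degree less than $d$. This bound controls $\nabla\pi$. Hence there is an integer $m=m(d)$ with the following property: if $R$ is split into $m^d$ congruent cubes, one of them, say $R'$, satisfies $\inf_{R'}|\pi|\ge\frac12\sup_R|\pi|$. Therefore
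\begin{equation}\label{poly}
[\pi]_R\le C_d\inf_{R'}|\pi|.
\end{equation}

Put $v=\delta^{d+2}$, so that $\ell=\gamma^2v\le v$, and put $F=\sup_Qf$. Let $M\ge\max\{2dL,64m^d\}$ be a constant to be fixed below. If $F\le M\delta^2$, then $P(Q)\le Mv$, and (\ref{kh}) gives $|\nu(g1_Q)|\le2^d(\sqrt M+1)\gamma v[g]_Q$, which suffices.

Suppose now that $F>M\delta^2$. Then $\sqrt f\ge\sqrt F-\delta\sqrt{dL/2}\ge\sqrt F/2$ on $Q$, so $F/4\le f\le F$ on $Q$. Let $N\ge1$ be the largest integer with $F(\delta/N)^d\ge Mv$, and split $Q$ into $N^d$ cubes $R$ of side $\delta/N$. By the maximality of $N$,
$$Mv/4\le P(R)\le2^dMv.$$
So (\ref{kh}) gives
\begin{equation}\label{onR}
|\nu(g1_R)|\le C_d\sqrt M\,\gamma v\,[g]_R.
\end{equation}
Each of the $m^d$ subcubes $R'$ of $R$ has $P(R')\ge Mv/(4m^d)\ge16\ell$. By (\ref{box}),
\begin{equation}\label{occupied}
P_n(R')\ge P(R')/2\ge Mv/(8m^d).
\end{equation}

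Let $\pi$ be the Taylor polynomial of $g$ of degree $d-1$ at the center of $R$. Then
$$[g-\pi]_R\le C_d(\delta/N)^d\max_{|\alpha|=d}\sup_R|\partial^\alpha g|\le C_dN^{-d}[g]_Q.$$
Choose $R'$ as in (\ref{poly}). By (\ref{occupied}),
$$[g]_R\le C_d\inf_{R'}|g|+C_dN^{-d}[g]_Q\le\frac{C_d}{Mv}P_n(|g|1_R)+C_dN^{-d}[g]_Q.$$
Insert this in (\ref{onR}) and sum over the $N^d$ cubes $R$:
$$|\nu(g1_Q)|\le C_dM^{-1/2}\gamma P_n(|g|1_Q)+C_d\sqrt M\,\gamma v[g]_Q.$$
It remains to take $M$ so large that $C_dM^{-1/2}\le\eta$.
\end{proof}

\subsection{Approximation on the whole space}

In this subsection we use the following.

\begin{assumptions}\label{ass}
The kernel $K$ is a symmetric probability density, supported by the unit ball, with $d+1$ continuous derivatives.
\end{assumptions}

Two derivatives of $f$ are enough to make the oracle error very small. Set
$$\varepsilon_n=\ell^{1/2}\ \ (d=1),\qquad\varepsilon_n=\ell^{1/2}\log n\ \ (d=2),\qquad\varepsilon_n=\ell^{2/(d+2)}\ \ (d\ge3).$$

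\begin{proposition}\label{oracle}
Under Assumptions \ref{ass}, if $\nabla f$ is Lipschitz with constant $L$, then on $\Omega_n$
$$\min_{\h\in\Hn^n}\|f_{\h}-f\|_\infty\le C\varepsilon_n,$$
where $C$ depends only on $d$, $K$ and $L$.
\end{proposition}

\begin{proof}
Let $J\ge0$ be the largest integer with $2^{-J(d+2)}\ge\ell$, and let $b_j=2^{j-J}$ for $0\le j\le J$. These bandwidths belong to $\Hn$. Put
$$\gamma_j=(\ell/b_j^{d+2})^{1/2}=\gamma_0\theta^j,\qquad\theta=2^{-(d+2)/2},\qquad p_j=\gamma_j\Big/\sum_{i=0}^J\gamma_i.$$
Since $\theta<\gamma_0\le1$ and $\theta<1/2$, we have $\gamma_j/2\le p_j\le\gamma_j/\theta$. Summing a geometric series,
\begin{equation}\label{En}
{\cal E}:=\sum_{j=0}^J\gamma_jb_j^2=\sqrt\ell\sum_{j=0}^Jb_j^{1-d/2}\le C_d\varepsilon_n.
\end{equation}

\smallskip\noindent\emph{Duality.} Let $\cal C$ be the set of functions
$$\frac1n\sum_{i=1}^n\sum_{j=0}^Jw_{ij}K_{b_j}(\cdot-X_i),\qquad w_{ij}\ge0,\quad\sum_jw_{ij}=1\ \mbox{ for each }i.$$
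It is a compact convex subset of $C_0(\R^d)$. Also $f\in C_0(\R^d)$, because $\sqrt f$ is Lipschitz and square integrable. For a signed measure $\mu$ of total variation at most one, define
$$g_j(x)=\int K_{b_j}(t-x)\,\mu(dt),\qquad g^*=\max_{0\le j\le J}g_j.$$
The weights can be optimized separately for each $i$, so $\max_{\varphi\in\cal C}\int\varphi\,d\mu=P_ng^*$. The Hahn--Banach and Riesz theorems give
\begin{equation}\label{dual}
\min_{\varphi\in\cal C}\|\varphi-f\|_\infty=\sup_\mu\Big\{\int f\,d\mu-P_ng^*\Big\}.
\end{equation}
We fix $\mu$ and show that the expression in braces is at most $C\cal E$.

\smallskip\noindent\emph{The gain from taking the maximum.} Put $\bar g=\sum_jp_jg_j$ and $u_j=g_j-g_{j+1}$ for $j<J$. We have $|u_j|\le(g^*-g_j)+(g^*-g_{j+1})$ and $p_{j+1}\le p_j$. Hence
$$\sum_{j<J}p_{j+1}|u_j|\le2\sum_{j\le J}p_j(g^*-g_j)=2(g^*-\bar g),$$
and therefore
\begin{equation}\label{gain}
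P_ng^*\ge P\bar g-|\nu\bar g|+\frac12\sum_{j<J}p_{j+1}P_n|u_j|.
\end{equation}

\smallskip\noindent\emph{Bias.} By symmetry of $K$, $\|K_h*f-f\|_\infty\le Lh^2/2$. Since $Pg_j=\int K_{b_j}*f\,d\mu$,
\begin{equation}\label{bias}
P\bar g\ge\int f\,d\mu-\frac L2\sum_jp_jb_j^2\ge\int f\,d\mu-C{\cal E}.
\end{equation}

\smallskip\noindent\emph{Fluctuation.} Summation by parts gives $\bar g=g_J+\sum_{j<J}(p_0+\dots+p_j)u_j$, so
$$|\nu\bar g|\le|\nu g_J|+\sum_{j<J}|\nu u_j|.$$
As $b_J=1$, inequality (\ref{noise}) and the symmetry of $K$ give $|\nu g_J|\le\|K*\nu\|_\infty\le C\sqrt\ell=C\gamma_Jb_J^2$. Next, $u_j(x)=\int\phi_{b_j}(t-x)\mu(dt)$ with $\phi=K-K_2$. Differentiating under the integral and using (\ref{sumQ}), we get
$$\sum_{Q\in{\cal Q}_{b_j}}[u_j]_Q\le S(\phi)b_j^{-d}.$$
Apply Lemma \ref{relative} to $u_j$ with $\eta=\theta/4$ on each cube of ${\cal Q}_{b_j}$, and sum. Since $\eta\gamma_j=\gamma_{j+1}/4\le p_{j+1}/2$, this yields
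$$|\nu u_j|\le\tfrac12p_{j+1}P_n|u_j|+C\gamma_jb_j^2.$$
Consequently
\begin{equation}\label{fluct}
|\nu\bar g|\le\frac12\sum_{j<J}p_{j+1}P_n|u_j|+C{\cal E}.
\end{equation}
When (\ref{bias}) and (\ref{fluct}) are inserted in (\ref{gain}), the terms $P_n|u_j|$ cancel, leaving $P_ng^*\ge\int f\,d\mu-C\cal E$. By (\ref{dual}), some $\varphi\in\cal C$ satisfies $\|\varphi-f\|_\infty\le C\cal E$.

\smallskip\noindent\emph{Rounding.} Lemma \ref{round} in the Appendix provides $\h\in\{b_0,\dots,b_J\}^n$ with
$$\|f_{\h}-\varphi\|_\infty\le\frac C{nb_0^d}\le\frac{C\ell}{b_0^d}=C\gamma_0^2b_0^2\le C{\cal E}.$$
The proposition follows from (\ref{En}).
\end{proof}

\subsection{Approximation on the sets $D_r$}

The square root law makes $h_i^2$ proportional to $1/f(X_i)$. Here we draw the bandwidths at random, in such a way that their conditional moments of all orders $1,\dots,k$ are proportional to $1/f(X_i)$. The coefficients come from Richardson extrapolation, which Schucany and Sommers (1977) used to build signed combinations of kernel estimators. The terms in $1/f$ turn these signed coefficients into probabilities.

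\begin{proposition}\label{oracler}
Let $K$ be as in Theorem \ref{mainr}. For all $\beta,L,r>0$ there are $C,n_0$ such that, for $n\ge n_0$ and $f\in\Sigma(\beta,L)$,
$${\Pr}_f\Big\{\min_{\h\in\Hn^n}\|f_{\h}-f\|_{D_r}>C\ell^{\beta/(2\beta+d)}\Big\}\le n^{-2}.$$
\end{proposition}

\begin{proof}
For $\Lambda>1$ and $0\le j\le k$, let
$$a_j=\prod_{0\le i\le k,\ i\ne j}\frac{\Lambda^i}{\Lambda^i-\Lambda^j}.$$
These are the Lagrange coefficients for evaluation at $0$ from the nodes $1,\Lambda,\dots,\Lambda^k$. Thus
\begin{equation}\label{rich}
\sum_ja_j=1,\qquad\sum_ja_j\Lambda^{jm}=0\quad(1\le m\le k).
\end{equation}
As $\Lambda\to\infty$, $a_0\to1$ and $a_j\to0$ for $j\ge1$. Put $c_j=L|a_j|$ for $j\ge1$ and $c_0=-\sum_{j\ge1}c_j$. Fix $\Lambda$, a power of two, so large that $a_0\ge1/2$ and $|c_0|\le r/4$. Define
$$w_j(x)=a_j+\frac{c_j}{f(x)}\qquad\mbox{if }f(x)\ge r/2,$$
and $(w_0,\dots,w_k)=(1,0,\dots,0)$ elsewhere. Then $\sum_jw_j=1$. Moreover $w_0\ge0$ by the choice of $\Lambda$, and $w_j\ge0$ for $j\ge1$ because $f\le L$.

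Let $\delta$ be the power of two in $[\ell^{1/(2\beta+d)},2\ell^{1/(2\beta+d)})$. The class $\Sigma(\beta,L)$ is uniformly equicontinuous. So for $n\ge n_0$ the numbers $\Lambda^j\delta$, $0\le j\le k$, belong to $\Hn$, and $f\ge r/2$ within distance $\Lambda^k\delta$ of $D_r$. On an enlarged probability space let $(X_i,H_i)$ be i.i.d.\ pairs with $\Pr\{H_i=\Lambda^j\delta\mid X_i\}=w_j(X_i)$, and put $\xi_i(t)=K_{H_i}(t-X_i)$. For $t\in D_r$, since $\sum_jc_j=0$,
$$E\xi_1(t)=\sum_j\int K_{\Lambda^j\delta}(t-x)\big(a_jf(x)+c_j\big)dx=\sum_ja_j\int K(z)f(t-\Lambda^j\delta z)\,dz.$$
Expand $f$ about $t$ to order $k$. By (\ref{rich}), $\|E\xi_1-f\|_{D_r}\le C\delta^\beta$.

For every $t$ we have $0\le\xi_1(t)\le C\delta^{-d}$ and $E\xi_1(t)\le(k+1)L$, so ${\rm Var}\,\xi_1(t)\le C\delta^{-d}$. Take a maximal $n^{-3}$-separated subset of $D_r$. For large $n$, the disjoint open balls of radius $n^{-3}/2$ about its points lie in $\{f\ge r/2\}$, so it has at most $Cn^{3d}$ points. By Bernstein's inequality, the union bound and $\delta^d\ge\ell$, with probability at least $1-n^{-2}$,
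$$\Big|\frac1n\sum_{i=1}^n\xi_i(t)-E\xi_1(t)\Big|\le C\sqrt{\ell/\delta^d}$$
at all of these points. The $\xi_i$ are Lipschitz with constant $C\delta^{-d-1}\le Cn^2$, so the bound extends to all of $D_r$ at the cost of a term $C/n$.

Thus $\h=(H_1,\dots,H_n)$ satisfies $\|f_{\h}-f\|_{D_r}\le C\ell^{\beta/(2\beta+d)}$ with probability at least $1-n^{-2}$. The minimum over $\Hn^n$ is no larger, and it depends only on the $X_i$.
\end{proof}

\section{Comparison between the oracle and the true estimators}

\subsection{The preliminary estimator}\label{secprelim}

Fix a real Schwartz function $G$ whose Fourier transform equals one near the origin. Then $\int G=1$ and all other moments of $G$ vanish. Put $\kappa=3\cdot2^dS(G)$ and
$$\hat M=1+\max_{\delta\in\Hn}\max_{Q\in{\cal Q}_\delta}\delta^{-d}P_n(Q),\qquad\sigma(\delta)=\kappa\sqrt{\hat M\ell/\delta^d}.$$
Let $\hat\delta$ be the largest $\delta\in\Hn$ such that
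\begin{equation}\label{lepski}
\|G_\delta*P_n-G_{\delta'}*P_n\|_\infty\le4\sigma(\delta')\qquad\mbox{for all }\delta'\in\Hn,\ \delta'\le\delta.
\end{equation}
The smallest element of $\Hn$ always qualifies. Define $\tilde f_n=G_{\hat\delta}*P_n$.

The following bound is of a standard kind; see Gin\'e and Nickl (2009) and Lepski (2013). We include the proof because we need it on the event $\Omega_n$.

\begin{lemma}\label{pilot}
For all $\beta,L>0$ there are $C,n_0$ such that, for $n\ge n_0$ and $f\in\Sigma(\beta,L)$, we have $\|\tilde f_n-f\|_\infty\le C\ell^{\beta/(2\beta+d)}$ on $\Omega_n$.
\end{lemma}

\begin{proof}
Let $\delta\in\Hn$ and $Q\in{\cal Q}_\delta$. By (\ref{box}), $|\nu(Q)|\le P(Q)/2+3\ell/2$. Since $\ell\le\delta^d$, it follows that
$$P(Q)\le2P_n(Q)+3\ell\le3\hat M\delta^d\qquad\mbox{and}\qquad\hat M\le1+\tfrac32(L+1).$$
Hence $\sqrt{\ell P(Q)}+\ell\le3(\hat M\ell\delta^d)^{1/2}$, and (\ref{noise}) gives $\|G_\delta*\nu\|_\infty\le\sigma(\delta)$.

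By Taylor's formula, $\|G_\delta*f-f\|_\infty\le A\delta^\beta$ with $A=A(\beta,L,d,G)>0$. Let $\delta^*$ be the largest power of two with $A\delta^\beta\le\kappa\sqrt{\ell/\delta^d}$. Then $\delta^*\asymp\ell^{1/(2\beta+d)}$, and $\delta^*\in\Hn$ for $n\ge n_0$. For $\delta'\le\delta^*$ in $\Hn$ we have $\|G_{\delta'}*P_n-f\|_\infty\le2\sigma(\delta')$. Since $\sigma$ is decreasing, $\delta^*$ satisfies (\ref{lepski}), so $\hat\delta\ge\delta^*$. Applying (\ref{lepski}) to $\delta=\hat\delta$ and $\delta'=\delta^*$, we conclude that $\|\tilde f_n-f\|_\infty\le6\sigma(\delta^*)\le C\ell^{\beta/(2\beta+d)}$.
\end{proof}

\subsection{Proofs of the upper bounds}

The definition (\ref{est}) and the triangle inequality give, for every set $D$, random or not,
\begin{equation}\label{compare}
\|f_{\hat\h(D)}-f\|_D\le2\|\tilde f_n-f\|_\infty+\min_{\h\in\Hn^n}\|f_{\h}-f\|_D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
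We work on $\Omega_n$. By (\ref{compare}) and Lemma \ref{pilot}, it is enough to bound the minimum in (\ref{compare}), with $D=\R^d$, by $C\ell^s$.

If $\beta\ge2$, then $\nabla f$ is Lipschitz with constant $dL$, and Proposition \ref{oracle} gives the bound $C\varepsilon_n$. For $d\ge3$ we have $\varepsilon_n=\ell^{2/(d+2)}\le\ell^s$. For $d\le2$ we have $s<1/2$, so $\varepsilon_n=o(\ell^s)$.

If $\beta<2$, then $s=\beta/(2\beta+d)$. Take all the $h_i$ equal to the power of two $\delta\in[\ell^{1/(2\beta+d)},2\ell^{1/(2\beta+d)})$. The symmetry of $K$ gives $\|K_\delta*f-f\|_\infty\le C\delta^\beta$, and (\ref{noise}) gives $\|K_\delta*\nu\|_\infty\le C\sqrt{\ell/\delta^d}$. Both bounds are at most $C\ell^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainr}]
On $\Omega_n$, for $n\ge n_0$, Lemma \ref{pilot} gives $\|\tilde f_n-f\|_\infty\le r/4$. Hence $D_r\subset\hat D_r\subset D_{r/4}$. Apply (\ref{compare}) with $D=\hat D_r$, and then Proposition \ref{oracler} with $r/4$ in place of $r$.
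\end{proof}

\begin{remark}{\rm
Under Assumptions \ref{ass}, the exhaustive search in (\ref{est}) can be avoided. For each $b\in\Hn$, minimize the distance to $\tilde f_n$ over the convex hull of the $f_{\h}$ with $\h\in(\Hn\cap[b,1])^n$. Round each solution by Lemma \ref{round}, and keep the best of these $O(\log n)$ candidates. This adds $C/(n\min_ih_i^d)$ inside the minimum in (\ref{compare}), which does not change the order of the bound for any of the vectors $\h$ used above. We make no claim about performance in small samples.}
\end{remark}

\section{Lower bounds}

\subsection{Arbitrary bandwidths}

Near a set where $f$ vanishes quadratically, the sample has holes of radius $((\log n)/n)^{1/(d+2)}$. We show that kernels centered outside such a hole cannot reproduce the quadratic inside it.

\begin{lemma}\label{harnack}
If $K$ is as in Theorem \ref{lower}, then $K(x+y)\le4K(x)+C|y|^3$ for all $x,y\in\R^d$.
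\end{lemma}

\begin{proof}
We may assume that $K(x+y)>K(x)$. The point $x$ lies on the segment joining $x-2y$ to $x+y$, so unimodality forces $K(x-2y)\le K(x)$. The third difference $K(x+y)-3K(x)+3K(x-y)-K(x-2y)$ is at most $C|y|^3$. Since $K(x-y)\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $f(x)=x_1^2\psi(x)$ be a density, where $\psi\ge0$ is $C^\infty$, has compact support, and equals a constant $a>0$ on $[-1,1]^d$. For $\lambda\ge1$ the density $\lambda^{-d}f(\cdot/\lambda)$ has the same form, and it lies in $\Sigma(\beta,L)$ when $\lambda$ is large. So we may assume that $f\in\Sigma(\beta,L)$. If $z_1=0$, then $f(x)\le\|\psi\|_\infty|x-z|^2$ for all $x$. Hence, for some constant $A$, the open balls about such points satisfy $P(B(z,\rho))\le A\rho^{d+2}$.

\smallskip\noindent\emph{Existence of a hole.} Define $\rho$ by $A\rho^{d+2}=(\log n)/(4(d+2)n)$. Consider the $N\ge1/(2\rho)$ disjoint balls of radius $\rho$ centered at the points $(0,2i\rho,0,\dots,0)$, for integers $0\le i\le1/(2\rho)$. For large $n$, each of them contains no observation with probability at least
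$$(1-A\rho^{d+2})^n\ge n^{-1/(2d+4)}.$$
Multinomial counts are negatively associated (Joag-Dev and Proschan (1983)), so the probability that all the balls are occupied is at most the product of the individual probabilities. This product is at most $\exp(-Nn^{-1/(2d+4)})$, which is summable because $N\ge c(n/\log n)^{1/(d+2)}$. Almost surely, then, for all large $n$ one of these balls, say $B(z,\rho)$, contains none of $X_1,\dots,X_n$.

\smallskip\noindent\emph{The error inside the hole.} Let $\h$ be arbitrary and put $\Delta=\|f_{\h}-f\|_\infty$. We show that $\Delta\ge c\rho^2$, and for this we may assume $\Delta\le\rho^2$. Let $0<\tau\le\rho/2$, $t=z+(\tau,0,\dots,0)$ and $I=\{i:K_{h_i}(t-X_i)>0\}$. For $i\in I$ we have $h_i\ge|t-X_i|\ge\rho/2$.

Fix $u\ge\rho/2$. If $i\in I$ and $u\le h_i<2u$, then $K_{h_i}(\cdot-X_i)$ is supported in $B(z,5u)$. Therefore
$$\frac1n\#\{i\in I:u\le h_i<2u\}\le\int_{B(z,5u)}f_{\h}\le Cu^d(u^2+\Delta)\le Cu^{d+2}.$$
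Summing over $u=2^j\rho/2$, $j\ge0$, we obtain $n^{-1}\sum_{i\in I}h_i^{-d-3}\le C/\rho$. By Lemma \ref{harnack},
$$f_{\h}(t)\le4f_{\h}(z)+\frac{C\tau^3}n\sum_{i\in I}h_i^{-d-3}\le4f_{\h}(z)+C_1\tau^3/\rho,$$
where $C_1$ depends only on $K$ and $\psi$. Since $f(z)=0$ and $f(t)=a\tau^2$, this gives
$$5\Delta\ge a\tau^2-C_1\tau^3/\rho.$$
The choice $\tau=\rho\min\{1/2,a/(2C_1)\}$ yields $\Delta\ge a\tau^2/10=c\rho^2$.
\end{proof}

\subsection{Ideal estimators}

The following proposition applies in particular to the ideal estimators of McKay and of Jones, McKay and Hu, even if the clipping level is allowed to depend on $n$.

\begin{proposition}\label{ideal}
Let $K$ be a bounded symmetric probability density supported by the unit ball, and let $f$ be a bounded density with compact support. There is $c>0$ such that, for every $n$ and every measurable $h:\R^d\to(0,\infty)$, the estimator $\bar f(t)=n^{-1}\sum_{i=1}^nK_{h(X_i)}(t-X_i)$ satisfies
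$$\Delta:=\sup_{t\in\R^d}\big(E(\bar f(t)-f(t))^2\big)^{1/2}\ge cn^{-2/(4+d)}.$$
\end{proposition}

\begin{proof}
We may assume that $\Delta$ is smaller than a constant depending on $f$ and $K$. Let $X$ and $Z$ be independent with densities $f$ and $K$, and put $H=h(X)$ and $Y=X+HZ$. The density of $Y$ is $m=E\bar f$, and $\|m-f\|_\infty\le\Delta$.

Choose $R$ with $|X|\le R$ a.s. Then $\Pr\{|Y|>R\}=\int_{|t|\le R}(f-m)\le C\Delta$. Choose $A$ with $\Pr\{|Z|>2R/A\}\ge1/2$. If $H>A$ and $|Z|>2R/A$, then $|Y|>R$. By independence, $\Pr\{H>A\}\le C\Delta$.

Let $q(t)=|t|^21\{|t|\le R+A\}$. On $\{H\le A\}$ we have $q(X)=|X|^2$ and $q(Y)=|Y|^2$. Since $EZ=0$,
$$E|Z|^2\,E[H^2;H\le A]=E[q(Y)-q(X);H\le A]\le\int q\,|m-f|+\|q\|_\infty\Pr\{H>A\}\le C\Delta.$$
By Markov's inequality there is a constant $C_2$ such that, for small $\Delta$, $\Pr\{H\le C_2\sqrt\Delta\}\ge1/2$ and $C_2\sqrt\Delta\le1$. Hence
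$$Cn\Delta^2\ge n\int_{|t|\le R+1}{\rm Var}\,\bar f(t)\,dt\ge\|K\|_2^2\,E[H^{-d};H\le C_2\sqrt\Delta]-\int m^2\ge c\Delta^{-d/2}-\|f\|_\infty-\Delta.$$
For small $\Delta$ this gives $\Delta^{2+d/2}\ge c/n$.
\end{proof}

\section{Appendix: An exponential bound for boxes and a rounding lemma}

The first lemma is a special case of the relative deviation inequalities of Vapnik and \v Cervonenkis. For boxes there is a short direct proof.

\begin{lemma}\label{boxes}
For every density $f$ and $n\ge3$, inequality (\ref{box}) holds on an event $\Omega_n$ of probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Split each coordinate axis into $n$ intervals of marginal probability $1/n$. Call a box a \emph{grid box} if each of its sides is a union of consecutive intervals of this partition. There are at most $n^{2d}$ non-empty grid boxes. Put $x=(2d+3)\log n$, so that $\ell=4x/n$. Let $\Omega_n$ be the event that
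$$|\nu(B)|\le\sqrt{2xP(B)/n}+2x/(3n)$$
for all grid boxes $B$. By Bernstein's inequality, $\Pr(\Omega_n^c)\le2n^{2d}e^{-x}\le n^{-2}$.

An arbitrary box $B$ satisfies $B^-\subset B\subset B^+$ for grid boxes $B^\pm$, with $B^-$ possibly empty, such that $P(B^+\setminus B^-)\le2d/n\le x/n$. On $\Omega_n$, therefore,
$$|\nu(B)|\le\max_\pm|\nu(B^\pm)|+\frac xn\le\sqrt{\frac{2xP(B)}n}+\Big(\sqrt2+\frac23+1\Big)\frac xn\le\sqrt{\ell P(B)}+\ell.$$
\end{proof}

The second lemma replaces a mixture of bandwidths at each point by a single bandwidth. The error is comparable to the height of one kernel, whatever the number of points.

\begin{lemma}\label{round}
Let $K$ satisfy Assumptions \ref{ass}, let $x_1,\dots,x_n\in\R^d$, and let $\cal B$ be a finite subset of $[b,\infty)$, $b>0$. Suppose that $w_{ih}\ge0$ and $\sum_{h\in\cal B}w_{ih}=1$ for each $i$. Then there are $h_1,\dots,h_n\in\cal B$ such that
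$$\Big\|\sum_{i=1}^nK_{h_i}(\cdot-x_i)-\sum_{i=1}^n\sum_{h\in\cal B}w_{ih}K_h(\cdot-x_i)\Big\|_\infty\le Cb^{-d},$$
where $C$ depends only on $d$ and $K$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Put $\delta_j=2^{-j}b$ for $j\ge0$. For $g\in C^{d+1}(\R^d)$, let $\Pi_jg$ be the function that equals, on each $Q\in{\cal Q}_{\delta_j}$, the Taylor polynomial of $g$ of degree $d$ at the center $z_Q$ of $Q$. Set $\Pi_{-1}g=0$. Define linear functionals $\lambda_{j,Q,\alpha}$ by
$$(\Pi_jg-\Pi_{j-1}g)(x)=2^{-j/2}\sum_{|\alpha|\le d}\lambda_{j,Q,\alpha}(g)\Big(\frac{x-z_Q}{\delta_j}\Big)^\alpha,\qquad x\in Q\in{\cal Q}_{\delta_j}.$$
Below, $\lambda$ ranges over this countable family. Since $\Pi_jg\to g$ pointwise and $\sum_j2^{-j/2}<\infty$,
\begin{equation}\label{recon}
\|g\|_\infty\le C_d\sup_\lambda|\lambda(g)|.
\end{equation}

Now let $g=g_{ih}:=K_h(\cdot-x_i)$ with $h\ge b$. At level $j$, at most $C(h/\delta_j)^d$ of the numbers $\lambda(g)$ are non-zero. At level $0$ each is at most $Ch^{-d}$ in absolute value, so this level contributes at most $Cb^{-d}$ to $\sum_\lambda|\lambda(g)|$. At level $j\ge1$, both $\Pi_jg$ and $\Pi_{j-1}g$ are within $Ch^{-d}(\delta_j/h)^{d+1}$ of $g$. By the equivalence of norms on polynomials,
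$$|\lambda_{j,Q,\alpha}(g)|\le C2^{j/2}h^{-d}(\delta_j/h)^{d+1}.$$
So level $j$ contributes at most $C2^{j/2}\delta_jh^{-d-1}\le C2^{-j/2}b^{-d}$. Summing over $j$,
\begin{equation}\label{column}
\sum_\lambda|\lambda(g_{ih})|\le T:=Cb^{-d}\qquad\mbox{for all }i,h.
\end{equation}

\smallskip\noindent\emph{Iterated rounding.} We follow Beck and Fiala (1981). Given the current weights, let $\cal F$ be the set of pairs $(i,h)$ with $0<w_{ih}<1$, and suppose that it is not empty. Call $\lambda$ \emph{active} if $\sum_{(i,h)\in\cal F}|\lambda(g_{ih})|>2T$. By (\ref{column}), fewer than $|{\cal F}|/2$ functionals are active. Every index $i$ that occurs in $\cal F$ occurs at least twice, so at most $|{\cal F}|/2$ indices occur. Hence the linear system
$$\sum_{h:(i,h)\in\cal F}y_{ih}=0\quad(i\mbox{ occurring in }{\cal F}),\qquad\sum_{(i,h)\in\cal F}y_{ih}\lambda(g_{ih})=0\quad(\lambda\mbox{ active})$$
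has fewer equations than unknowns, and has a non-zero solution $y\in\R^{\cal F}$. Move the weights in the direction $y$ until one more of them reaches $0$ or $1$. This preserves the sums $\sum_hw_{ih}$ and makes $\cal F$ strictly smaller. After finitely many steps all weights are $0$ or $1$, and they define $h_1,\dots,h_n$.

Fix $\lambda$. The quantity $\sum_{i,h}w_{ih}\lambda(g_{ih})$ does not change while $\lambda$ is active. From the first moment at which $\lambda$ is not active, only the weights in the current set $\cal F$ can change, and the net change of each is at most one. So the quantity changes in all by at most $2T$. The lemma now follows from (\ref{recon}).
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abramson, I. (1982). On bandwidth variation in kernel estimates -- a square root law. \emph{Ann. Statist.} 10, 1217--1223.

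Beck, J. and Fiala, T. (1981). ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1--8.

Doosti, H. and Hall, P. (2016). Making a non-parametric density estimator more attractive, and more accurate, by data perturbation. \emph{J. R. Stat. Soc. B} 78, 445--462.

Gin\'e, E. and Nickl, R. (2009). An exponential inequality for the distribution function of the kernel density estimator, with applications to adaptive estimation. \emph{Probab. Theory Related Fields} 143, 569--596.

Gin\'e, E. and Sang, H. (2010). Uniform asymptotics for kernel density estimators with variable bandwidths. \emph{J. Nonparametr. Stat.} 22, 773--795. arXiv:1007.4350.

Gin\'e, E. and Sang, H. (2013). On the estimation of smooth densities by strict probability densities at optimal rates in sup-norm. \emph{IMS Collections} 9, 128--149. arXiv:1006.0971.

Glad, I. K., Hjort, N. L. and Ushakov, N. G. (2003). Correction of density estimators that are not densities. \emph{Scand. J. Statist.} 30, 415--427.

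Hall, P. (1992). On global properties of variable bandwidth density estimators. \emph{Ann. Statist.} 20, 762--778.

Hall, P., Hu, T. C. and Marron, J. S. (1995). Improved variable window kernel estimates of probability densities. \emph{Ann. Statist.} 23, 1--10.

Hall, P. and Minnotte, M. C. (2002). High order data sharpening for density estimation. \emph{J. R. Stat. Soc. B} 64, 141--157.

Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} 11, 286--295.

Jones, M. C., McKay, I. J. and Hu, T. C. (1994). Variable location and scale kernel density estimation. \emph{Ann. Inst. Statist. Math.} 46, 521--535.

Khas'minskii, R. Z. (1978). A lower bound on the risks of non-parametric estimates of densities in the uniform metric. \emph{Theory Probab. Appl.} 23, 794--798.

Lepski, O. (2013). Multivariate density estimation under sup-norm loss: oracle approach, adaptation and independence structure. \emph{Ann. Statist.} 41, 1005--1034.

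McKay, I. J. (1993). A note on bias reduction in variable-kernel density estimates. \emph{Canad. J. Statist.} 21, 367--375.

Nakarmi, J. and Sang, H. (2018). Central limit theorem for the variable bandwidth kernel density estimators. \emph{J. Korean Statist. Soc.} 47, 201--215. arXiv:1712.00541.

Phillips, J. M. and Tai, W. M. (2020). Near-optimal coresets of kernel density estimates. \emph{Discrete Comput. Geom.} 63, 867--887.

Schucany, W. R. and Sommers, J. P. (1977). Improvement of kernel type density estimators. \emph{J. Amer. Statist. Assoc.} 72, 420--423.

Terrell, G. R. and Scott, D. W. (1992). Variable kernel density estimation. \emph{Ann. Statist.} 20, 1236--1265.

\endgroup

\end{document}
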